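# Statistical Mechanics of Learning When Outliers Dominate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the Dietrich–Opper model, in which a classification rule is learnt from examples mixed with outliers. For soft selection of examples, the replica symmetric theory is exact for all sample sizes and outlier fractions if and only if the inverse cluster variance $\gamma$ is at most 1. In the limit of a small fraction $\rho$ of informative examples we solve the model for every $\gamma$. For $\gamma>1$ there is a first order transition into a phase with broken replica symmetry, and for $\gamma>8$ a second transition follows. Contrary to the replica prediction, hard selection finds the rule at every outlier fraction. It does so beyond a sharp threshold of $\rho^{-3+o(1)}$ examples per dimension, whereas soft selection needs order $\rho^{-2}$.

## 1. Introduction

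A learner who receives mostly meaningless examples must find the informative ones while inferring the rule. Dietrich and Opper [1] introduced a simple model of this task and compared two maximum a posteriori (MAP) strategies. *Soft selection* weights each example by its probability of being informative. *Hard selection* keeps or discards it. Assuming replica symmetry, they found first order transitions for both strategies. They also predicted a critical outlier fraction beyond which hard selection fails even with unlimited data.

Much has since been proved about neighbouring problems. The Bayes-optimal estimator is described by the theory of low-rank matrix estimation [2, 3], which does not cover MAP estimates. For nonconvex training energies, replica symmetric formulas are known under stability conditions that must be checked in each model [4, 5]. Variational formulas with replica symmetry breaking are now available for the spherical perceptron and for nonconvex spin glasses [6, 7]. They are infinite dimensional and do not by themselves tell whether an estimator jumps. Closest to our approach, Montanari and Zhou [8] relate a single-index model with many weakly informative examples to a spiked tensor model. They analyse algorithms and conjecture the global optimum. To our knowledge, the phase diagram of the two strategies of [1] has not been established.

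We prove that the first order transitions exist, and we determine for which $\gamma$ replica symmetry always holds. When outliers dominate, the training energy becomes a spherical spin glass with an exponential covariance, whose ground state can be found explicitly. The solution corrects the picture of [1] for both strategies.

Section two defines the model. Section three introduces the free energies and the comparison with a spin glass. Section four describes an iteration which attains the replica symmetric value. The theorems are stated and discussed in section five, and their proofs are completed in the appendices.

## 2. The Learning Problem

There are $p=\alpha N$ independent examples $(\xi^\mu,S^\mu)$ with unbiased labels $S^\mu=\pm1$. A hidden variable $V^\mu$ equals 1 with probability $\rho=1/(1+e^\eta)$, and equals 0 for an outlier. The input $\xi^\mu\in\mathbb R^N$ is Gaussian with mean $V^\mu S^\mu B/\sqrt N$ and variance $1/\gamma$ per component, where $|B|^2=N$. The learner knows $\gamma$ and $\eta$, and uses a standard Gaussian prior for the estimate $J$ of $B$.

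Put $\theta_*=\sqrt{\gamma/N}\,B$ and $\theta=\sqrt{\gamma/N}\,J$. The data enter through
$$x^\mu=\sqrt\gamma\,S^\mu\xi^\mu=V^\mu\theta_*+z^\mu,\qquad h^\mu=\theta\cdot x^\mu-\tfrac12|\theta|^2,$$
with standard Gaussian vectors $z^\mu$. Soft selection maximizes the posterior density of $J$, or equivalently
$$L(\theta)=\frac1N\sum_\mu\varphi(h^\mu)-\frac{|\theta|^2}{2\gamma},\qquad \varphi(h)=\ln(1-\rho+\rho e^h).\tag{1}$$

Hard selection finds the most probable hidden variables $\hat V^\mu$ and returns the conditional mean
$$\hat\theta=\frac{\sum_\mu\hat V^\mu x^\mu}{k+N/\gamma},\qquad k=\sum_\mu\hat V^\mu .\tag{2}$$
The Gaussian integral over $J$ shows that $(\hat V,\hat\theta)$ jointly maximize $\sum_\mu \hat V^\mu(h^\mu-\eta)-N|\theta|^2/(2\gamma)-\frac N2\ln(1+\gamma k/N)$. Hence
$$L_h(\hat\theta)\ge\max L_h-\tfrac12\ln(1+\gamma\alpha),\qquad L_h(\theta)=\frac1N\sum_\mu(h^\mu-\eta)_+-\frac{|\theta|^2}{2\gamma}.\tag{3}$$

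The order parameters and error measures are
$$R=\frac{J\cdot B}N,\quad Q=\frac{|J|^2}N,\quad \Delta=Q-2R+1,\quad \Phi=\frac1\pi\arccos\frac R{\sqrt Q},$$
with $\Phi=1/2$ if $J=0$. We also use
$$s=\gamma(Q-R^2),\qquad\kappa=\alpha\rho^2 .$$
Thus $s$ is the squared length of the part of $\theta$ orthogonal to $\theta_*$.

Brackets $\langle\cdot\rangle$ denote expectations. "With high probability" (w.h.p.) refers to $N\to\infty$ at fixed $\alpha,\eta,\gamma$. All maxima over bounded sets of $\theta$ that occur below have variance $O(1/N)$, by Gaussian concentration in the $z^\mu$ and bounded differences in the $V^\mu$. It therefore suffices to estimate their means.

Let $P_0$ be the law of data consisting of outliers only. Under $P_0$, the likelihood ratio of one example has second moment $1+\rho^2(e^\gamma-1)$. The Cauchy–Schwarz inequality gives, for any event $\mathcal A$,
$$P(\mathcal A)^2\le e^{N\kappa e^\gamma}P_0(\mathcal A).\tag{4}$$

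## 3. Analysis by Statistical Mechanics

We first state the replica symmetric prediction for $\max L$. Let
$$M_\chi(h)=\max_{0\le v\le1}\Big[vh+\frac\chi2v^2-D(v)\Big],\qquad D(v)=v\ln\frac v\rho+(1-v)\ln\frac{1-v}{1-\rho},$$
so that $M_0=\varphi$. The prediction is the supremum over $Q\ge R^2$ of
$$E_{RS}(R,Q)=\inf_{\chi>0}\Big[\alpha\langle M_\chi(h)\rangle+\frac s{2\chi}\Big]-\frac Q2,\qquad h=\gamma RV+\sqrt{\gamma Q}\,z-\frac{\gamma Q}2,\tag{5}$$
where $z$ is a standard Gaussian number. The formula in [1] corresponds to a second order approximation of $M_\chi$. Inserting $v=\varphi'(h)$ shows that
$$E_{RS}\ge\alpha\langle\varphi(h)\rangle+\sqrt{s\alpha\langle\varphi'(h)^2\rangle}-Q/2,\tag{6}$$
with equality at $s=0$.

To go beyond replica symmetry we use the zero temperature Crisanti–Sommers formula [9], proved in [10, 11]. Let $\zeta$ be an entire power series with nonnegative coefficients. Let $G$ be the centred Gaussian field on the unit sphere of $\mathbb R^N$ with covariance $\zeta(n\cdot n')/N$. Then $\langle\max G\rangle$ converges to
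$$GS(\zeta)=\frac12\min_f\Big[\zeta'(0)f(0)+\int_0^1\Big(\zeta''f+\frac1f\Big)dt\Big],\tag{7}$$
where $f$ is positive, concave and nonincreasing. The linear term of $\zeta$ acts as an external field of squared strength $\zeta'(0)$. A constant minimizer means replica symmetry, and a piecewise linear minimizer with one kink means one step of symmetry breaking.

Appendix A derives two consequences. First,
$$[\zeta(1)-\zeta(1-\delta)]\ln\frac1\delta\le GS(\zeta)^2\le[\zeta(1)+\delta\zeta'(1)]\ln\Big(1+\frac1\delta\Big),\tag{8}$$
with any $0<\delta<1$ on the left and any $\delta>0$ on the right. Second, let $\zeta_c(t)=\zeta(c^2+(1-c^2)t)$ be the covariance at fixed overlap $c$ with a given direction. If $\zeta(0)=0$, then
$$GS(\zeta_c)\le GS(\zeta)-\frac{c^2\zeta(1)}{4\,GS(\zeta)}.\tag{9}$$

The next lemma replaces a sum over examples by a Gaussian field. It uses Lindeberg's method [12] and follows the comparison of sparse optimization problems with spin glasses in [13].

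**Lemma 1.** *Let $u_1,\dots,u_p$ be independent copies of a centred continuous random function $u$ on a compact subset of the unit ball of $\mathbb R^N$. Put $X=N^{-1}\sum_\mu u_\mu$. Suppose that, for some $0<\varepsilon\le1$,*
$$\alpha\langle v^2e^{|v|/\varepsilon}\rangle\le1\quad\text{for all }v=u(\theta)\text{ and }v=\frac{u(\theta)-u(\theta')}{|\theta-\theta'|}.\tag{10}$$
*Then the following hold with a universal constant $C$.*

*(i) $\langle\max|X|\rangle\le C$, and $\langle\max_{|\theta-\theta'|\le\delta}|X(\theta)-X(\theta')|\rangle\le C\delta\ln(3/\delta)$ for $\delta\le1$.*

*(ii) Let $\alpha\ge\varepsilon^{-2}$. Let $G$ be a centred Gaussian field with $N\langle G(\theta)^2\rangle\le1$, $N\langle(G(\theta)-G(\theta'))^2\rangle\le|\theta-\theta'|^2$ and $|N\langle G(\theta)G(\theta')\rangle-\alpha\langle u(\theta)u(\theta')\rangle|\le\varepsilon$. Then $|\langle\max X\rangle-\langle\max G\rangle|\le C\varepsilon^{1/4}$.*

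For soft selection the relevant ground state is $g(s)=GS(e^{s(t-1)})$. It can be expressed through two numbers $\lambda\le\Lambda$. For $s\le1$ put $\lambda=\Lambda=\sqrt s$. For $s>1$ determine $b,\omega>0$, and then $\lambda,\Lambda$, from
$$\begin{gathered}\frac1b-\frac1{e^b-1}=\int_0^1\frac{\tau\,d\tau}{\tau+e^\omega(1-\tau)},\qquad s=b+\frac{be^\omega}{e^b-1},\\ \Lambda^2=(s-b)e^b,\qquad\lambda=e^{-\omega}\Lambda.\end{gathered}\tag{11}$$

**Lemma 2.** *Equations (11) have a unique solution. The function $g$ is continuously differentiable for $s>0$, and*
$$g=\lambda+\frac1\lambda-\frac1\Lambda,\qquad g'=\frac1{2\Lambda}.\tag{12}$$
*For $s\le1$ the ground state is replica symmetric and $g=\sqrt s$. For $s>1$ it has one step of symmetry breaking and $g<\sqrt s$. Moreover $\lambda\le1$, $\lambda\le g\le\Lambda$, $\Lambda^2\le e^{s-1}$ and $g^2\le2\ln(1+s)$. Finally, $(\ln\Lambda)'\le1$ for $s>1/2$, $s\neq1$.*

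The exact counterpart of (5), for $\eta\to\infty$ at fixed $\kappa$, will be
$$E_\kappa(R,Q)=\kappa\Big(e^{\gamma R}-\frac12\Big)-\frac{y^2}2+y\,g(s)-\frac Q2,\qquad y=\sqrt\kappa\,e^{\gamma Q/2}.\tag{13}$$

## 4. The Message Passing Iteration

Lower bounds on $\max L$ can be obtained by constructing a good vector. We use an iteration of Bolthausen's type [14], as was done for other nonconvex energies in [4]. It uses $\theta_*$, so it serves as a proof device and is not a learning rule.

For $\chi<4$ the maximizer $v=M_\chi'(h)$ is a smooth function with values in $(0,1)$, and
$$M_\chi''=\frac{v(1-v)}{1-\chi v(1-v)}.\tag{14}$$

**Lemma 3.** *Suppose that at some $(R,Q)$ with $s>0$ the infimum in (5) is attained at $\chi\le1$, and that $\alpha\chi^2\langle M_\chi''(h)^2\rangle<1$. Then $\max L\ge E_{RS}(R,Q)-o(1)$ w.h.p.*

*Proof.* Stationarity in $\chi$ gives $s=\alpha\chi^2\langle v^2\rangle$. Let the rows of $Z$ be the parts of the $z^\mu$ orthogonal to $\theta_*$. The numbers $c^\mu=R\,\theta_*\cdot x^\mu-\gamma Q/2$ are independent of $Z$. Start from $v^{-1}=0$ and an independent, uniformly oriented $w^0\perp\theta_*$ with $|w^0|^2=s$, and iterate
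$$\begin{gathered}u^t=Zw^t-\chi v^{t-1},\qquad v^t=M_\chi'(c+u^t),\\ w^{t+1}=\frac\chi N\Big(Z^Tv^t-w^t\sum_\mu M_\chi''(c^\mu+u^t_\mu)\Big).\end{gathered}$$

The state evolution theorem [15] applies because $M'_\chi$ is smooth and Lipschitz. It states that the empirical law of $(c^\mu,u^0_\mu,\dots,u^t_\mu)$ converges, together with its second moments. In the limit the $u^t$ are centred Gaussians, independent of $c$, with covariances $\lim w^t\cdot w^{t'}$. These satisfy $w^0\cdot w^1\to0$ and $w^{t+1}\cdot w^{t'+1}\to\alpha\chi^2\langle v^tv^{t'}\rangle$.

Thus $|w^t|^2\to s$ for every $t$. The overlaps $q_t=\lim w^t\cdot w^{t+1}$ obey a recursion $q_{t+1}=\Psi(q_t)$. By the Hermite expansion, $\Psi$ is nonnegative, increasing and convex on $[0,s]$. Also $\Psi(s)=s$ and $\Psi'(s)=\alpha\chi^2\langle M_\chi''^2\rangle<1$. So $q_t\to s$, and $Zw^t$ approaches $u^t+\chi v^t$ in mean square.

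Finally, $\varphi(h+\chi v)\ge M_\chi(h)+\chi v^2/2$. Letting $N$ and then $t$ tend to infinity, $L(R\theta_*+w^t)$ is at least $\alpha\langle M_\chi\rangle+s/(2\chi)-Q/2$. ∎

## 5. Results and Discussion

### 5.1 Soft Selection

Let $\mathcal M$ be the set of triples $(\kappa,R,Q)$ for which $(R,Q)$ maximizes $E_\kappa$ over $Q\ge R^2$.

**Theorem 1.** *Fix $\gamma>0$, $\delta>0$ and a compact interval $I\subset(0,\infty)$. There is $\eta_0$ such that the following holds w.h.p. whenever $\eta\ge\eta_0$ and $\kappa\in I$. We have $|\max L-\max E_\kappa|<\delta$, and the triple $(\kappa,R,Q)$ of the soft MAP estimate lies within distance $\delta$ of $\mathcal M$.*

The learning curves are therefore determined by the two-variable function (13).

**Theorem 2.** *The maximizers of $E_\kappa$ tend to $(0,0)$ as $\kappa\to0$ and to $(1,1)$ as $\kappa\to\infty$.*

*(a) For $\gamma\le1$ the maximizer is unique and continuous in $\kappa$. It is given, with parameters $w,\chi\in(0,1]$, by*
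$$(1-w)\Big(\frac1\chi-1\Big)=\frac1\gamma-1,\quad s=w\chi,\quad Re^{-\gamma R(1-R)}=we^{-w\chi},\quad\kappa=\frac{Re^{-\gamma R}}\chi.\tag{15}$$

*(b) For $\gamma>1$ no maximizer has $y_-<y<y_+$, where $y_\pm=1\pm\sqrt{1-1/\gamma}$. At some $\kappa_1\le e^{4-3\gamma}$, maximizers on both sides of this gap coexist. Their values of $Q$ differ by at least $(4/\gamma)\operatorname{arcosh}\sqrt\gamma$. On an open interval with left end $\kappa_1$, every maximizer has $s>1$. For all $\kappa$, every maximizer has $Q>R$.*

*(c) For $\gamma>8$ no maximizer has $R_-<R<R_+$, where $R_\pm=\frac14(1\pm\sqrt{1-8/\gamma})$. Maximizers on both sides of this gap coexist at some $\kappa_2>e^{-2\gamma}>\kappa_1$. For $\kappa_1<\kappa<\kappa_2$, every maximizer has $y\ge y_+$, $R\le R_-$ and $s>1$.*

These transitions occur at finite $\eta$. Take $I$ large. By Theorem 1, for all large $\eta$ the estimate avoids each gap, narrowed by an arbitrarily small amount. It lies below the gap at one end of $I$ and above it at the other. The order parameters therefore cannot vary continuously as $\kappa$ crosses $I$, whether $\alpha$ or $\eta$ is changed. Since $Q>R$, we have $\sqrt Q=\cos\pi\Phi+(\Delta-\sin^2\pi\Phi)^{1/2}$. So the pair of errors $(\Delta,\Phi)$ jumps as well.

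Part (c) includes the value $\gamma=10$ used in [1]. As examples are added, the estimate first jumps to a long vector in a glassy phase. Its overlap with the rule stays below $0.139$ until a second transition carries it above $0.361$.

**Theorem 3.** *(a) Let $\gamma\le1$. For every $\alpha>0$ and every real $\eta$, $\max L\to\max E_{RS}$ in probability, and the order parameters approach the set of maximizers of $E_{RS}$.*

*(b) Let $\gamma>1$. For every $\kappa$ in the open interval of Theorem 2(b) and all large $\eta$, $\max L$ stays below $\sup E_{RS}$ by a positive constant w.h.p.*

In [1], replica symmetry was adopted as an approximation because the student uses the correct model of the data. Theorem 3 shows that this does not ensure replica symmetry for the MAP estimate.

The transition can even be absent from the Bayes-optimal theory. For Gaussian $B$, the limiting mutual information and optimal error are determined by solutions of $q/(1-q)=\alpha\gamma F(\gamma q)$ [3]. Here $F(t)=\langle v^2\rangle$, and $v$ is the posterior mean of $V$ given $\sqrt t\,V+z$. The derivative $F'$ is the mean squared posterior variance [16], so $F'=\langle v^2(1-v)^2\rangle<F$. Along the solutions,
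$$\frac{d\ln\alpha}{dq}>\frac1{q(1-q)}-\gamma\ge4-\gamma .$$
For $\gamma\le4$ the solution is thus unique and continuous at every $\eta$. For $1<\gamma\le4$, the jump is caused by the choice of the MAP estimate.

### 5.2 Hard Selection

**Theorem 4.** *Fix $\gamma>0$ and $0<\delta<1$.*

*(a) For every real $\eta$ and all sufficiently large $\alpha$, hard selection has $\Phi<\delta$ w.h.p.*

*(b) Define*
$$\alpha_h=(2-\sqrt2)^2\sqrt{\pi\eta}\,\ln\eta\;\exp\big(3\eta-2\sqrt{2\gamma\eta}+\gamma\big).\tag{16}$$
*For all sufficiently large $\eta$, w.h.p., $|\Phi-\frac12|<\delta$ if $\alpha\le(1-\delta)\alpha_h$, and $\Phi<\delta$ if $\alpha\ge(1+\delta)\alpha_h$.*

Part (a) refutes the prediction of [1] that the empty selection wins beyond a critical $\eta$ at $\alpha=\infty$. The far tail of the data always contains a better selection, and the informative examples tilt it towards $B$. The length of the estimate is wrong, however. Appendix C gives $Q=2\eta/\gamma+O(1)$ for large $\eta$ and $\alpha\ge e^{3\eta/2}$. This is an instance of the known bias of hard assignment [17, 18].

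Part (b) shows that the error drops from random guessing to almost zero at $\alpha_h=\rho^{-3+o(1)}$. Soft selection reaches any fixed accuracy with $\alpha=O(\rho^{-2})$. By (4), no rotation equivariant rule can improve on that order. Hard selection thus costs a factor $\rho^{-1+o(1)}$ in data.

Competition between glassy and informed optima is familiar from spiked tensor models, where it is likewise studied at fixed overlap with the signal [19]. Here the length of the estimate is also free, and this produces the first of the two soft transitions.

Some questions remain open. We have no explicit value of $\eta_0$, so the theorems on transitions make no claim about the particular parameters simulated in [1]. For $\gamma\le1$ we have not excluded jumps at finite $\eta$ which vanish in the limit of Theorem 1. Finally, all results concern global optima, which the EM algorithm need not reach.

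## Appendix A. Comparison with a spherical spin glass

**Proof of (8) and (9).** For the upper bound in (8), insert $f=A(1-t+\delta)$ in (7) and optimize over $A$.

For the lower bound, put $A=f(1-\delta)/\delta$. Concavity and monotonicity give $f\ge A\min(\delta,1-t)$ everywhere, and $f\le A(1-t)$ for $t\le1-\delta$. The terms linear in $f$ are then at least $A[\zeta(1)-\zeta(1-\delta)]$, while $\int dt/f\ge A^{-1}\ln(1/\delta)$.

For (9), let $f$ minimize (7). Since $f\ge f(0)(1-t)$, we have $f(0)\zeta(1)\le2\,GS(\zeta)$. Add a field of strength $j$ along the given direction. This raises $\zeta'(0)$ by $j^2$, so
$$GS(\zeta_c)+jc\le GS(\zeta)+j^2f(0)/2\le GS(\zeta)+j^2GS(\zeta)/\zeta(1).$$
Optimizing over $j$ gives (9). ∎

**Proof of Lemma 1.** From $e^v\le1+v+v^2e^{|v|}$ and (10) we get $\langle\exp(\pm\sum_\mu v_\mu)\rangle\le e^N$. The expected maximum of $m$ increments of $X$ over distances at most $d$ is therefore at most $d\,(1+N^{-1}\ln2m)$. There are $\delta$-nets with at most $(3/\delta)^N$ points. Summing over the scales $2^{-j}\delta$ proves (i). The same bounds hold for $G$.

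For (ii), restrict both fields to a $\delta$-net. Replace $\max X$ by $(\beta N)^{-1}\ln\sum_\theta e^{\beta NX(\theta)}$, and do the same for $G$. The total error is at most $C(\delta+1/\beta)\ln(3/\delta)$.

Write $NG$ as a sum of $p$ independent, identically distributed Gaussian fields, and exchange them with the $u_\mu$ one at a time. Expand $\beta^{-1}\ln\sum_\theta e^{\beta(\cdots)}$ in the exchanged term $v$. The first order terms have mean zero. The means of the second order terms differ by at most $\beta\varepsilon/\alpha$.

Let $[\cdot]_t$ be the Gibbs average with the term $tv$ present, $0\le t\le1$. The third derivative is at most $8\beta^2[|v|^3]_t$ in absolute value, and
$$[|v|^3]_t\le[|v|^3e^{\beta|v|}]_0\,[e^{\beta|v|}]_0\le[|v|^3e^{2\beta|v|}]_0 .$$
The first step uses Jensen's inequality, and the second the positive correlation of increasing functions of $|v|$. The measure $[\cdot]_0$ is independent of $v$. For $\beta\le1/(4\varepsilon)$ the last expression therefore has mean at most $C\varepsilon/\alpha$. This follows from (10) for $u_\mu$, and from the variance bound $1/\alpha\le\varepsilon^2$ for the Gaussian term.

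All exchanges together cost $C(\beta+\beta^2)\varepsilon$. Choose $\delta=\varepsilon^{1/3}$ and $\beta=\varepsilon^{-1/3}/4$. ∎

In our applications $u$ is defined on a ball and $u(0)=0$. The function $v^2e^{|v|/\varepsilon}$ is convex, so it suffices to check (10) for directional derivatives. Centring costs only a factor 2 in the normalization.

## Appendix B. Free energy and order parameters for soft selection

### B.1 Proof of Lemma 2

Substitute $u=s(1-t)$ and $\psi(u)=sf(t)$ in (7), and continue $\psi$ as a constant beyond $s$. Then
$$2g(s)=\min_\psi\Big[\int_0^\infty e^{-u}\psi\,du+\int_0^s\frac{du}\psi\Big]\tag{17}$$
over positive, concave, nondecreasing $\psi$. Allowing $\psi$ to grow beyond $s$ does not lower the minimum.

Put $\Gamma(u)=e^{-u}-\int_u^s\psi^{-2}$. The first variation in direction $\tilde\psi$ is $\Gamma(0)\tilde\psi(0)+\int_0^s\Gamma\tilde\psi'$. The functional is convex, and admissible $\tilde\psi'$ are nonnegative and nonincreasing. So a piecewise linear $\psi$ is optimal if $\Gamma(0)=0$ and $\int_0^u\Gamma\ge0$ on $[0,s]$, with equality at its kinks.

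For $s\le1$, the constant $\psi=\sqrt s$ gives $\Gamma=e^{-u}-1+u/s\ge0$ and is optimal.

For the other case, write the first equation of (11) as $H(b)=K(\omega)$, and call its integrand $q(\tau)$. Both $H$ and $K$ decrease from $1/2$ to $0$. Each $b>0$ thus determines $\omega$, and then $s,\lambda,\Lambda$. Take
$$\psi(u)=\lambda+(\Lambda-\lambda)\min(u/b,1).$$
Using $\lambda\Lambda=b/(1-e^{-b})$, we find
$$\Gamma(b(1-\tau))=(1-e^{-b})\Big[\frac{e^{b\tau}-1}{e^b-1}-q(\tau)\Big],\qquad 0\le\tau\le1.$$
Hence $\Gamma(0)=\Gamma(b)=\int_0^b\Gamma=0$, and $\Gamma$ has a third zero in $(0,b)$.

The sign of $\Gamma'$ is that of the strictly convex function $e^{u/2}-\psi$. So $\Gamma'$ has exactly two zeros, both in $(0,b)$, and its signs are $+,-,+$. It follows that $\int_0^u\Gamma\ge0$, which proves optimality. From $\Gamma'(0)>0$ and $\Gamma'(b)>0$ we obtain $\lambda<1$ and $s-b<1$. Also $\Lambda^2=(s-b)e^b\le e^{s-1}$.

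Put $d=\omega'(b)+H(b)-1$, so that $d>-1$. Differentiating (11) gives
$$\frac{ds}{db}=1+(s-b)d>0,\qquad\frac{d\ln\Lambda}{db}=\frac{1+d}2 .$$
Thus $s$ increases from 1 to $\infty$, which proves existence and uniqueness.

Next, $-H'=H^2-(1-2H)/(e^b-1)\le H^2$ and $-K'=\int_0^1q(1-q)\,d\tau$. Since $q$ is convex and increasing, its law under $d\tau$ has a nonincreasing density on $[0,1]$. That law is a mixture of uniform laws on intervals $[0,a]$, and so $-K'\ge K/3$. Therefore $\omega'\le3H$ and $d<1$. Since $|1-2(s-b)|<1$, this gives $d\ln\Lambda/ds\le1$. For $s<1$ the derivative equals $1/(2s)$.

The two terms of (17) are equal at the optimum, as rescaling $\psi$ shows. So $g=\int_0^\infty e^{-u}\psi\,du$, which gives the first identity in (12) and $\lambda\le g\le\Lambda$. Using the same $\psi$ at another value $s'$ gives $2g(s')\le2g(s)+(s'-s)/\Lambda(s)$. Continuity of $\Lambda$ yields the second identity.

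For $s>1$, strict convexity shows that $g$ is below the value $\sqrt s$ of the best constant. The logarithmic bound is (8) with $\delta=1/s$. ∎

### B.2 Proof of Theorem 1

**The estimate is bounded uniformly in $\eta$.** Stationarity of $L$ has the form (2), with weights in $[0,1]$. The data matrix has norm $O(\sqrt N)$ w.h.p., so $|\hat\theta|$ is bounded at fixed $\alpha,\eta$. To make the bound uniform we smooth over $\theta$, in the manner of PAC-Bayesian estimates [20].

Let $U>0$ have mean 1 and second moment at most 2. For $t>0$, the function $U^{-1}\ln(1+tU/2)$ is convex and decreasing in $U$. Jensen's inequality under the law weighted by $U$ gives
$$\langle\ln(1+tU/2)\rangle\ge\tfrac12\ln(1+t).$$

Put $t_\mu(\theta)=e^{h^\mu-\eta}$. Let $\theta'$ be Gaussian with mean $\theta$ and variance $1/(2N)$ per component, and set
$$U_\mu=\exp\big[(\theta'-\theta)\cdot x^\mu-|x^\mu|^2/(4N)\big].$$
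W.h.p. $|x^\mu|^2/N\to1$ uniformly in $\mu$. Then $U_\mu$ satisfies the conditions above, and $\ln[t_\mu(\theta)U_\mu/t_\mu(\theta')]$ tends to zero in mean over $\theta'$. Uniformly for bounded $\theta$,
$$\frac12\sum_\mu\ln(1+t_\mu(\theta))\le\Big\langle\sum_\mu\ln\big(1+\tfrac12t_\mu(\theta')\big)\Big\rangle_{\theta'}+o(N)\le\ln\mathcal Z+\frac{N|\theta|^2}{8\gamma}+CN.$$
The last step is the Gibbs variational inequality. Here $\mathcal Z$ is the integral of $\prod_\mu(1+t_\mu/2)$ against the centred Gaussian law with variance $4\gamma/N$ per component, and $C$ depends only on $\gamma$.

Under $P_0$, $\mathcal Z$ has mean $(1+e^{-\eta}/2)^p$. Markov's inequality and (4) give $\ln\mathcal Z\le pe^{-\eta}/2+N(\kappa e^\gamma+1)$ w.h.p. Now $\varphi=\ln(1+t)-\ln(1+e^{-\eta})$, and $\alpha[e^{-\eta}-\ln(1+e^{-\eta})]\le2\kappa$ for $\eta\ge0$. Hence
$$0=L(0)\le L(\hat\theta)\le C'-|\hat\theta|^2/(4\gamma),$$
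where $C'$ depends only on $\gamma$ and $I$.

**The limit on a fixed ball.** We have
$$\varphi(h)=\rho(e^h-1)-\tfrac12\rho^2(e^h-1)^2+O(\rho^3|e^h-1|^3).$$
Also $\langle e^h-1\rangle=\rho(e^{\gamma R}-1)$ and $\langle(e^h-1)(e^{h'}-1)\rangle=e^{\theta\cdot\theta'}-1+O(\rho)$. Uniformly on the ball,
$$\begin{aligned}\alpha\langle\varphi(h)\rangle&=\kappa\big(e^{\gamma R}-\tfrac12-\tfrac12e^{\gamma Q}\big)+O(\rho),\\ \alpha\operatorname{Cov}(\varphi(h),\varphi(h'))&=\kappa(e^{\theta\cdot\theta'}-1)+O(\rho).\end{aligned}\tag{18}$$

The derivative of $\varphi(h)$ along a unit vector $n$ is $\varphi'(h)Y$, where $Y=n\cdot(x-\theta)$ and $\varphi'\le\min(1,2\rho e^h)$. For each fixed $\varepsilon$, as $\eta\to\infty$,
$$\alpha\langle\varphi'^2Y^2e^{\varphi'|Y|/\varepsilon}\rangle\le4\kappa\langle e^{2h}Y^2e^{\varphi'|Y|/\varepsilon}\rangle=4\kappa\langle e^{2h}Y^2\rangle+o(1).$$
This holds uniformly, since $h$ and $Y$ have uniformly Gaussian tails. After a rescaling that does not depend on $\varepsilon$, Lemma 1 therefore applies with arbitrarily small $\varepsilon$ for large $\eta$.

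The vectors with given $(R,Q)$ form a sphere. On it, the covariance in (18) is $y^2e^{s(t-1)}-\kappa$, and the ground state is $yg(s)$. Apply Lemma 1(ii) to a finite grid of such spheres, and Lemma 1(i) between them. W.h.p. the maximum of $L$ at given $(R,Q)$ is then uniformly as close to $E_\kappa(R,Q)$ as we wish. Continuity and compactness complete the proof. ∎

### B.3 Proof of Theorem 2

**General properties.** Since $R\le(1+Q)/2$, a maximizer satisfies
$$0=E_\kappa(0,0)\le y\big[\sqrt{\kappa e^\gamma}+g(\gamma Q)\big]-y^2/2-Q/2.$$
So $\sqrt Q$ and $y/2$ are both at most $\sqrt{\kappa e^\gamma}+\sqrt{2\ln(1+\gamma Q)}$. The first inequality bounds $Q$ for $\kappa\le1$, and the second bounds it for $\kappa\ge1$. The set $\mathcal M$ is closed in $\{\kappa>0\}$.

As $\kappa\to0$, $E_\kappa\to-Q/2$. As $\kappa\to\infty$, $E_\kappa/\kappa\to e^{\gamma R}-\frac12e^{\gamma Q}-\frac12$, whose only maximizer is $(1,1)$. This proves the two limits.

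Because $g$ has infinite slope at 0, maximizers have $s>0$. By (12), they satisfy
$$y+\frac1{\gamma y}=\lambda+\frac1\lambda,\qquad\kappa=\frac y\Lambda Re^{-\gamma R},\qquad Re^{-\gamma R(1-R)}=y\Lambda e^{-s}.\tag{19}$$
The last equation restates the second. The first gives $y\Lambda<1+g\Lambda\le1+\Lambda^2\le e^s$. Hence $0<R<1$. We write $y=Ae^{s/2}$, where $A^2=\kappa e^{\gamma R^2}$.

**Part (a).** At fixed $R$, the part of $E_\kappa$ that depends on $s$ is at most
$$-\tfrac12(Ae^{s/2}-\sqrt s)^2-\tfrac12(1/\gamma-1)s,$$
with equality exactly for $s\le1$. This expression attains its maximum in $[0,1]$. Indeed, if $A^2\le1/e$ the square vanishes at some $s\le1$, and otherwise the square increases for $s\ge1$. Every maximizer therefore has $s\le1$.

Equation (19) now gives $\sqrt s\le y\le1/\sqrt s$. With $w=y\sqrt s$ and $\chi=\sqrt s/y$ it becomes (15). The first equation of (15) defines a curve along which $w$ is nondecreasing and $\chi$ is nonincreasing. For $\gamma=1$ the curve consists of two sides of the unit square. Along it $we^{-w\chi}$ increases strictly, hence so does $R$, and hence so does $\kappa$. This proves uniqueness, and continuity follows from closedness of $\mathcal M$.

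**Part (b).** Since $\lambda+1/\lambda\ge2$, equation (19) excludes $y_-<y<y_+$. Call a maximizer *short* if $y\le y_-$ and *long* if $y\ge y_+$. The two roots of the first equation in (19) have product $1/\gamma$, and the larger exceeds $1/\lambda$. Thus
$$\text{long: } y>1/\lambda,\qquad\text{short: } y<\lambda/\gamma.\tag{20}$$

Suppose that a short maximizer exists. By (19) and (20), $\kappa<1/(e\gamma^2)$, and its value satisfies
$$E_\kappa+\frac\kappa2\le\frac R\gamma-\frac{R^2}2+\frac1\gamma\Big(\sqrt s-\frac s2\Big)\le\frac1\gamma.$$
Compare it with the point $R=0$, $s=s_0=\ln(1/\kappa)$, at which $y=1$. From $g+2g'\ge2$ and $g(1)=1$ we get $g(s_0)\ge2-e^{-(s_0-1)/2}\ge2-1/\gamma$. At this point $E_\kappa+\kappa/2\ge3/2-1/\gamma-s_0/(2\gamma)$. A short maximizer therefore requires
$$\kappa<1/(e\gamma^2)\quad\text{and}\quad\kappa\le e^{4-3\gamma}.\tag{21}$$

Next we show that a short maximizer, with overlap $R_0$, cannot coexist with a long one that has overlap $R_1$ and $s\le1$. By (20), the former has $A^2<1/e$ and the latter has $A^2>1/e$. So $R_0<R_1$. Also
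$$R_1e^{-\gamma R_1}<\kappa<R_0e^{-\gamma R_0}.$$
This forces $1/\gamma<R_1<1$, and hence $\kappa>e^{-\gamma}$. The first bound in (21) then gives $\gamma-1>2\ln\gamma$, so $\gamma>2$. The second gives $\gamma<2$, a contradiction.

Short maximizers exist for small $\kappa$. Let $\kappa_1$ be the largest $\kappa$ which has one. By closedness there is also a long maximizer at $\kappa_1$, and all maximizers slightly above $\kappa_1$ have $s>1$. The difference in $Q$ at $\kappa_1$ is at least $(2/\gamma)\ln(y_+/y_-)$, which is the stated bound.

We also need that short maximizers have $\gamma R<1$ when $\gamma\ge2$. At a stationary point, the second derivative in $R$ at fixed $s$ is
$$\gamma\kappa e^{\gamma R}(\gamma-1/R)+\gamma^2R^2y(g-2y).$$
The last term is positive by (20), so the first must be negative.

Now suppose that $Q\le R$, that is, $s\le a:=\gamma R(1-R)$. For a long maximizer, (19) gives $R\ge y\Lambda>1$, which is impossible. For a short one we have $a\le1$, trivially if $\gamma\le4$ and by the last paragraph otherwise. Then (19) and (20) give $ae^{-a}<\gamma Re^{-a}<se^{-s}$. This contradicts $s\le a\le1$.

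**Part (c).** The interval $(R_-,R_+)$ is the set where $\gamma R(1-2R)>1$. Short maximizers lie below it, since $\gamma R<1$. Long maximizers have $R>e^{-s}$ by (19), so those with $s\le1/2$ lie above it.

For $s>1/2$, vary $R$ at fixed $Q$. The derivative $\partial_RE_\kappa$ has the sign of $\gamma R-\ln R+\ln\Lambda+\ln(\kappa/y)$. By Lemma 2, the slope of this function is at least $\gamma-1/R-2\gamma R$, which is positive inside the interval. A stationary point there is a strict minimum in $R$. This proves the gap.

A maximizer with $R\ge R_+>1/4$ is long. If it had $s\ge2\gamma>16$, then (19) and Lemma 2 would give
$$\tfrac14e^{-s/8}\le\tfrac14e^{-\gamma/4}\le(1+g\Lambda)e^{-s}\le2\sqrt s\,e^{-s/2},$$
which is false for $s\ge16$. So $\Lambda<e^\gamma$, and (19) yields $\kappa>e^{-2\gamma}$.

Let $\kappa_2$ be the smallest $\kappa$ with such a maximizer. Coexistence again follows from closedness. Between $\kappa_1$ and $\kappa_2$ all maximizers are long, with $e^{-s}<R\le R_-<1/4$. Hence $s>1$. ∎

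### B.4 Proof of Theorem 3

**Upper bound.** Fix $(R,Q)$ and use the notation of section four. The maximum of $N(L+Q/2)$ at these order parameters is
$$\max_{v\in[0,1]^p,\;|w|^2=s}\Big[v^TZw+\sum_\mu\big(v_\mu c^\mu-D(v_\mu)\big)\Big].$$
Replace $v^TZw$ by $\sqrt s\,z\cdot v+|v|\,z'\cdot w$, with independent standard Gaussian vectors $z,z'$. The variance of the increment between $(v,w)$ and $(\tilde v,\tilde w)$ grows by
$$s(|v|-|\tilde v|)^2+2(|v||\tilde v|-v\cdot\tilde v)(s-w\cdot\tilde w)\ge0.$$
By the Sudakov–Fernique inequality, the expected maximum does not decrease. Since $|v|\,z'\cdot w\le\chi|v|^2/2+s|z'|^2/(2\chi)$, the expected maximum of $L$ at $(R,Q)$ is at most $E_{RS}(R,Q)$.

W.h.p. $\hat\theta$ is bounded, and $L$ has a bounded Lipschitz constant on bounded sets. A finite grid therefore shows that, on each compact set of $(R,Q)$, $L$ is at most $\sup E_{RS}+o(1)$.

**Lower bound for $\gamma\le1$.** The function $E_{RS}$ is upper semicontinuous. We have $M_2\le\varphi+1$, and $\langle\varphi(h)\rangle$ is largest at $\theta=\theta_*$. So $E_{RS}\le C-Q/4$, and a maximizer exists.

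Fix its $R$. Let $F(s,\chi)$ be the expression in (5) before the infimum is taken, including $-Q/2$. It is strictly convex in $\chi$ for $s>0$. Gaussian integration by parts gives
$$2\partial_\chi F=\alpha\langle v^2\rangle-\frac s{\chi^2},\qquad2\partial_sF=\frac1\chi-\frac1\gamma-\alpha\langle v-M_\chi''\rangle.$$
For $\chi\le1$, equation (14) yields
$$v-M_\chi''=\frac{v^2(1-\chi+\chi v)}{1-\chi v(1-v)}>(1-\chi)v^2.\tag{22}$$
Hence $F(s,1)$ is strictly decreasing in $s$.

Let $s_1$ be the first zero of $\partial_\chi F(s,1)$. It exists because $0<\langle v^2\rangle<1$. For $s>s_1$,
$$E_{RS}\le F(s,1)<F(s_1,1)=E_{RS}\big|_{s=s_1}.$$
So the maximizer has $s\le s_1$, and its optimal $\chi$ is at most 1. By (6) it also has $s>0$. Stationarity in $s$, the relation $s=\alpha\chi^2\langle v^2\rangle$ and (22) give
$$\frac{1-\chi}\chi\ge\frac1\chi-\frac1\gamma>\frac{(1-\chi)s}{\chi^2}.$$
Therefore $s<\chi<1$. Since $0<M_\chi''<v$, we get $\alpha\chi^2\langle M_\chi''^2\rangle\le s<1$. Lemma 3 now matches the upper bound. Applying the upper bound to compact sets that contain no maximizer completes (a).

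**Part (b).** Take a maximizer of $E_\kappa$, which has $s>1$. As $\eta\to\infty$, $\alpha\langle\varphi'^2\rangle\to y^2$. By (6) and (18),
$$\liminf_{\eta\to\infty}E_{RS}(R,Q)\ge\max E_\kappa+y\,(\sqrt s-g(s))>\max E_\kappa .$$
Theorem 1 completes the proof. ∎

## Appendix C. Free energy and order parameters for hard selection

Constants may depend on $\gamma$. Write $\theta=rn$ with $|n|=1$, and put $c=\cos\pi\Phi$.

**A bound on the length.** Gaussian concentration and a union bound show that, w.h.p., every set of $k$ examples satisfies
$$\Big|\sum z^\mu\Big|\le\sqrt k\,\Big(2\sqrt N+\sqrt{2k\ln(ep/k)}\Big).$$
By (2), $|\hat\theta|\le\ell:=C\sqrt{\ln\alpha}$ for $\alpha\ge2$. On the ball of radius $\ell$, a directional derivative of $(h-\eta)_+$ has the form $Y1_{h>\eta}$. Given $V$, the variable $Y$ is Gaussian with variance 1 and mean $O(\ell)$.

**Proof of Theorem 4(a).** We have $\langle Y^2e^{|Y|/\ell}\rangle\le C\ell^2$. Lemma 1(i) bounds the fluctuations of $L_h$ on the ball by $C\ell^2\sqrt\alpha$. By (3), $\hat\theta$ maximizes $\langle(h-\eta)_+\rangle$ up to an error $O(\ln\alpha/\sqrt\alpha)$.

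This continuous function of $(r,c)$ tends to 0 as $r\to\infty$, and increases strictly in $c$ for $r>0$. It is not maximal at $r=0$. For $\eta\ge0$ it vanishes there and is positive elsewhere. For $\eta<0$ and $c=1$ it is at least $\rho\sqrt\gamma\,r-r^2/2-\eta$, which exceeds $-\eta$ for small $r>0$. So all its maximizers have $c=1$, and (a) follows. ∎

**Proof of Theorem 4(b).**

*Step 1: few examples.* Under $P_0$ the law of $\hat\theta$ is rotation invariant, so $P_0(|c|\ge\delta)\le2e^{-N\delta^2/2}$. If $\alpha\le e^{3\eta/2}$, then $\kappa\le e^{-\eta/2}$, and (4) proves the claim.

From now on let $\alpha\ge e^{3\eta/2}$ and $\sigma^2=\alpha e^{-\eta}$. Then $\sigma\ge e^{\eta/4}$ and $\alpha\le\sigma^6$. All asymptotics refer to $\eta\to\infty$ and are uniform in $\alpha$.

*Step 2: decomposition.* Put $T(a)=\langle(z-a)_+\rangle$ and $a=r/2+\eta/r\ge\sqrt{2\eta}$. Then
$$\begin{gathered}L_h=\alpha m(r)+S(r,c)+X+X'-\frac{r^2}{2\gamma},\\ m=rT(a),\qquad S=\alpha\rho\,r\,[T(a-\sqrt\gamma\,c)-T(a)].\end{gathered}$$
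Here $X$ is the centred sum obtained when every $x^\mu$ is replaced by $z^\mu$. The field $X'$ is the centred correction from the informative examples.

The event $h>\eta$ has probability at most $e^{-\eta}$ for an outlier, and at most $e^{-\eta/4}$ for an informative example. Whenever $\ell^2\ge\eta$, Hölder's inequality with exponent $\eta$ bounds $\langle Y^2e^{|Y|/\ell}1_{h>\eta}\rangle$ by $C\ell^2$ times these numbers. Thus (10) holds for $X/(C\ell^2\sigma)$ with $\varepsilon=1/\sigma$, and the same argument applies to $X'$. W.h.p.,
$$\max|X|\le C\ell^2\sigma,\qquad\max|X'|\le C\ell^2\sigma e^{-\eta/8}.\tag{23}$$

*Step 3: the length of the estimate.* The function $T$ is decreasing and log-concave, with $-T'(a)/T(a)\ge a$. As $a\to\infty$, $T(a)\sim e^{-a^2/2}/(\sqrt{2\pi}\,a^2)$. Stationarity shows that the maximizer $r_*$ of $m$ obeys $0<r_*^2-2\eta\le4$. Hence $a(r_*)=\sqrt{2\eta}+O(\eta^{-3/2})$ and $\alpha m(r_*)\sim\sigma^2/(2\sqrt{\pi\eta})$.

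Since $\ln T(a(r))$ is concave in $r$,
$$m(r)\le m(r_*)\,(r/r_*)\,e^{1-r/r_*}.$$
Also $S\le\sigma^2e^{-\eta/2}$, because $r\le2a$. Compare $\hat\theta$ in (3) with the point $r=r_*$, $c=1$. By (23), $m(\hat r)\ge(1-e^{-\eta/5})m(r_*)$, and therefore
$$|\hat r-r_*|\le e^{-\eta/11}.$$
We may now repeat Step 2 with $\ell=2\sqrt\eta$.

*Step 4: the noise.* On the sphere $r=r_*$, the covariance of $X$ is $\alpha\zeta(n\cdot n')/N$. Here $\zeta(t)$ is the covariance of $r_*(z-a)_+$ and $r_*(z'-a)_+$ for standard Gaussians with correlation $t$. Its Taylor coefficients are nonnegative, $\zeta(0)=0$, and
$$\zeta(1)\sim\frac{e^{-\eta}}{\sqrt{\pi\eta}},\qquad\zeta'(1)\sim\eta\,\zeta(1),\qquad\zeta\Big(1-\frac{\ln\eta}\eta\Big)=o(\zeta(1)).$$
The last estimate follows from $(z-a)_+(z'-a)_+\le(\frac{z+z'}2-a)_+^2$. Lemma 1 allows a small error in the covariance, so we may truncate $\zeta$ to a polynomial with the same properties.

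Put $W(c)=\sqrt\alpha\,GS(\zeta_c)$, $W=W(0)$ and $\tau=1-c^2$. Apply (8) to $\zeta_c$, with parameter $\ln\eta/(\eta\tau)$ on the left and $1/(\eta\tau\ln\eta)$ on the right. For $\tau\ge\eta^{-2/3}$ this gives
$$W(c)^2\sim\alpha\zeta(1)\ln(\eta\tau).\tag{24}$$
The upper bound in (8) is increasing in $\tau$, so it also covers smaller $\tau$. From (9),
$$W(c)\le W\Big(1-\frac{c^2}{5\ln\eta}\Big).\tag{25}$$

Apply Lemma 1 to a finite grid of values of $c$. W.h.p. the maximum of $X+X'$ at length $\hat r$ and overlap $c$ equals $W(c)+O(We^{-\eta/20})$, uniformly in $c$. Now compare $\hat\theta$ in (3) with all vectors of the same length. The terms $\alpha m$ and $r^2/(2\gamma)$ cancel. Hence its overlap $\hat c$ maximizes
$$S(\hat r,c)+W(c)\tag{26}$$
up to an error $O(We^{-\eta/20})$.

*Step 5: the competition.* The signal $S(\hat r,c)$ increases with $c$, vanishes at $c=0$, and reaches
$$S_1=S(\hat r,1)\sim\frac{\alpha}{2\sqrt{\pi\eta}}\exp\Big(-2\eta+\sqrt{2\gamma\eta}-\frac\gamma2\Big).$$
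By (16) and (24),
$$S_1/W\sim(1-1/\sqrt2)\sqrt{\alpha/\alpha_h}.$$

Consider the cap $1-c\le\ln\eta/\sqrt\eta$. There $W(c)\le(1+o(1))W/\sqrt2$. At $1-c=1/(\sqrt\eta\ln\eta)$ we have both $S\sim S_1$ and $W(c)\sim W/\sqrt2$. The maximum of (26) on the cap is therefore $(1+o(1))(S_1+W/\sqrt2)$.

Outside the cap, $-T'/T\ge a$ gives $|S|\le CS_1\eta^{-\sqrt{2\gamma}}=o(S_1/\ln\eta)$. The maximum there is $W+o(S_1/\ln\eta)$.

If $\alpha\ge(1+\delta)\alpha_h$, the cap has the larger maximum, so $\hat c\to1$. If $\alpha\le(1-\delta)\alpha_h$, the value $W$ at $c=0$ exceeds the maximum on the cap by a fixed fraction. Outside the cap, (25) shows that any $c$ bounded away from 0 loses at least a constant times $W/\ln\eta$. This exceeds both the signal and the error terms, so $\hat c\to0$. ∎
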